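# Rigidity of order continuous operators on free Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pariente-Martín and Tradacete proved that the homomorphism $\mathrm{FBL}^{(p)}[F]\to\mathrm{FBL}^{(p)}[E]$ induced by an operator $F\to E$ is order continuous if and only if it is zero or an embedding. We prove that *every* nonzero order continuous positive operator from $\mathrm{FBL}^{(p)}[F]$ into *any* Banach lattice is bounded below on the positive cone of $\mathrm{FBL}^{(p)}[H]$ for some hyperplane $H\subset F$. The loss of one dimension is unavoidable. We characterize the order continuous lattice homomorphisms on $\mathrm{FBL}^{(p)}[F]$ with arbitrary target. We also extend the theorem on induced homomorphisms to general convexity conditions, including upper $p$-estimates. Finally, we give two non-isomorphic separable real Banach spaces whose free $p$-convex Banach lattices are lattice isomorphic for every $p$.

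## 1. Introduction

All spaces are real, subspaces are closed, and an *embedding* is an operator that is bounded below.

### Previous results

An operator $T:F\to E$ induces a lattice homomorphism $\overline T:\mathrm{FBL}^{(p)}[F]\to \mathrm{FBL}^{(p)}[E]$. It is order continuous if $T$ is an embedding with complemented range (Oikhberg, Taylor, Tradacete and Troitsky [OTTT, Theorem 3.4 and corrigendum]). It is also order continuous if $p=\infty$ and $T$ is any embedding (Azouzi and Dhifaoui [AD]). Ianina and Oikhberg gave embeddings for which it is not, in an earlier version of [IO]. The best known result is the following.

**Theorem** (Pariente-Martín and Tradacete [PT, Theorems 1.1 and 1.3]). *For $1\le p\le\infty$, $\overline T$ is order continuous if and only if it is zero or an embedding.*

They prove the same criterion for the formal identity $\mathrm{FBL}^{(p)}[E]\to\mathrm{FBL}^{(q)}[E]$ in [PT, Theorem 5.1]. These characterizations all concern homomorphisms induced by linear operators, between free $p$-convex lattices. We remove the restrictions on the operator and on the target, and allow much more general free lattices.

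### The setting

Let $\mathrm{FVL}[E]$ be the lattice of functions on $E^*$ generated by the evaluations $\delta_x(x^*)=x^*(x)$. Every linear map $R$ from $E$ into a Banach lattice extends uniquely to a lattice homomorphism $\widehat R$ on $\mathrm{FVL}[E]$. Let $\mathcal C$ be any class of Banach lattices with a nonzero member. Following [GLTT, §2], $\mathrm{FBL}^{\mathcal C}[E]$ is the completion of $\mathrm{FVL}[E]$ under the norm
$$\|f\|=\sup\{\|\widehat Rf\| : Y\in\mathcal C,\ R:E\to Y,\ \|R\|\le1\}.$$
Point evaluations extend to the completion. We call $X=\mathrm{FBL}^{\mathcal C}[E]$ a *function lattice* if they separate its elements. For a subspace $H\subset E$, let $X_H$ be the closed sublattice generated by $\delta(H)$.

A *convexity class* is the class of all Banach lattices that satisfy a prescribed family of inequalities of the form
$$\Big\|\bigvee_{i=1}^m\sum_{j=1}^n a_{ij}|y_j|\Big\|\le\max_j\|y_j\|,\qquad\text{where } a_{ij}\ge0,\quad \sum_j a_{ij}\le1. \tag{1}$$
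For example, if $1\le p\le r\le\infty$ and $M\ge1$, the condition
$$\Big\|\Big(\sum|y_j|^r\Big)^{1/r}\Big\|\le M\Big(\sum\|y_j\|^p\Big)^{1/p}$$
defines a convexity class. Indeed, use all nonnegative matrices $a_{ij}=s_{ij}t_j/M$ with $\|t\|_p\le1$ and $\|(s_{ij})_j\|_{r'}\le1$. With $M=1$, the case $r=p$ gives $\mathrm{FBL}^{(p)}$. The case $r=\infty$ gives the free lattice with an upper $p$-estimate of [JLTTT, GLTT].

Every convexity class gives function lattices (Theorem 4.4). So does a class consisting of one rearrangement invariant space, in the setting of [GLTT, §2.3]. If $E$ has the bounded approximation property, then every class does (§2).

### New results

**Theorem A.** *Let $X=\mathrm{FBL}^{\mathcal C}[F]$ be a function lattice, and let $S$ be a nonzero positive $\sigma$-order continuous operator from $X$ into any Banach lattice. There are a hyperplane $H\subset F$ and $c>0$ such that*
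$$\|S|f|\|\ge c\|f\|\qquad\text{for all } f\in X_H\cup\delta(F).$$
*In particular, if $S$ is a lattice homomorphism, it is an embedding on $X_H\cong\mathrm{FBL}^{\mathcal C}[H]$ and on $\delta(F)$.*

**Theorem B.** *Let $\mathcal C$ be a convexity class and let $S$ be a lattice homomorphism from $X=\mathrm{FBL}^{\mathcal C}[F]$ into any Banach lattice $Y$. The following are equivalent.*

1. *$S$ is order continuous.*
2. *$S$ is $\sigma$-order continuous.*
3. *For every band $B\subset Y$, the composition $X\to Y\to Y/B$ either is zero or maps some interval $[0,u]$, $u>0$, homeomorphically onto its image.*

Call a lattice seminorm $\rho$ on $X$ *singular* if, for all $v\in X_+$ and $\varepsilon>0$, there is a sequence
$$0=v_0\le v_1\le v_2\le\cdots\uparrow v\qquad\text{with}\qquad \sum_n\rho(v_n-v_{n-1})<\varepsilon .$$
Call a positive operator $S$ singular if the seminorm $\|S|f|\|$ is singular. A singular $\sigma$-order continuous operator is zero: the sequence $(Sv_n)$ converges in norm to its supremum $Sv$, so $\|Sv\|<\varepsilon$. Hence a singular operator does not even dominate a nonzero positive $\sigma$-order continuous operator.

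**Theorem C.** *Let $X=\mathrm{FBL}^{\mathcal C}[F]$ be a function lattice and let $Z=\mathrm{FBL}^{\mathcal D}[E]$. Let $T:F\to E$ be a nonzero operator such that $\delta_x\mapsto\delta_{Tx}$ extends to a lattice homomorphism $\overline T:X\to Z$. (This is automatic if $\mathcal D\subset\mathcal C$.)*

*(a) $\overline T$ is either an embedding or singular.*

*(b) If $\mathcal D$ is a convexity class, the following are equivalent.*

1. *$\overline T$ is order continuous.*
2. *$\overline T$ is $\sigma$-order continuous.*
3. *$\overline T$ is an embedding.*
4. *Whenever $A\subset F$ and $\delta(TA)$ is order bounded in $Z$, the set $\delta(A)$ is order bounded in $X$.*

The theorem of [PT] is the equivalence (1)⇔(3) when $\mathcal C=\mathcal D$ is the $p$-convex class. For homomorphisms that are not induced, both implications of that theorem fail, even for injective endomorphisms of $\mathrm{FBL}^{(p)}[F]$ (§7). So neither the hyperplane in Theorem A nor the bands in Theorem B can be omitted.

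Our main tool is the family of homomorphisms obtained by substituting lattice elements for the generators $\delta_x$. These substitutions also give the following.

**Theorem D.** *There are non-isomorphic separable Banach spaces $E$ and $G$ such that $\mathrm{FBL}^{\mathcal C}[E]$ and $\mathrm{FBL}^{\mathcal C}[G]$ are lattice isomorphic for every class $\mathcal C$. In particular, $\mathrm{FBL}[E]$ and $\mathrm{FBL}[G]$ are lattice isomorphic.*

Whether such real spaces exist for $\mathrm{FBL}=\mathrm{FBL}^{(1)}$ is called a fundamental open question in [dHT]; see also [GHT]. Examples were known for complex scalars [dHT] and for $p=\infty$ [OTTT, §10]. To my knowledge, no real example was known for any finite $p$.

Section 4 adapts the support function method of [PT, §4] to convexity classes. Testing order continuity on truncated sums, as in Lemma 3.2, also follows [PT] and [IO]. Lemma 3.1 is new and replaces their use of $p$-summing operators. I do not know whether Theorem C(b) holds for arbitrary classes $\mathcal D$.

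## 2. Preliminaries

Let $X=\mathrm{FBL}^{\mathcal C}[E]$. Rank one operators show that $|f(x^*)|\le\|x^*\|\|f\|$. Thus $\|\delta_x\|=\|x\|$, and each $f\in X$ defines a positively homogeneous function on $E^*$ that is weak\* continuous on bounded sets. If $f\in X_H$, then $f(x^*)$ depends only on $x^*|_H$. In a function lattice the order is the pointwise order.

**Substitution.** Every operator $R:F\to X$ extends to a lattice homomorphism $\widehat R:\mathrm{FBL}^{\mathcal C}[F]\to X$ with $\|\widehat R\|=\|R\|$. Indeed, if $W:E\to Y\in\mathcal C$ is a contraction and $f\in\mathrm{FVL}[F]$, then
$$\|\widehat W\widehat Rf\|=\|\widehat{\widehat WR}f\|\le\|R\|\|f\|.$$
In particular, $T:F\to E$ induces $\overline T$, with $\|\overline T\|=\|T\|$ and $(\overline Tf)(x^*)=f(T^*x^*)$. Applying this to a projection shows that $X_H\cong\mathrm{FBL}^{\mathcal C}[H]$ when $H$ is complemented.

**Finite-dimensional subspaces.** Let $G\subset E$ have a basis $e_1,\dots,e_d$, and write $\|f\|_\infty=\sup_{B_{E^*}}|f|$. By Hahn–Banach there is $M$ such that
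$$|f|\le M\|f\|_\infty\sum_i|\delta_{e_i}|$$
for all $f$ in the sublattice generated by $\delta(G)$. So the norm of $X_G$ is equivalent to $\|\cdot\|_\infty$, and the order of $X_G$ is pointwise.

If $E$ has the bounded approximation property, take a bounded net of finite rank operators $U_\alpha$ tending strongly to the identity. Then $\overline{U_\alpha}f\to f$ for all $f\in X$. If $f$ vanishes at every point, then $\overline{U_\alpha}f=0$ by the previous paragraph. Hence $X$ is a function lattice.

A sublattice $X_0\subset X$ is *regular* if every set with infimum $0$ in $X_0$ has infimum $0$ in $X$. Equivalently, the inclusion is order continuous.

## 3. Proof of Theorem A

In this section $X=\mathrm{FBL}^{\mathcal C}[F]$.

**Lemma 3.1.** *Let $z^*\in F^*$, and let $g_n\ge0$ be elements of $X_{\ker z^*}$ with $\|g_n\|\to\infty$. If $h\in X_+$ and $\|h\wedge g_n\|\to0$, then $h(z^*)=0$.*

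*Proof.* Put $t_n=\|g_n\|$ and $w_n=g_n/t_n$. By substitution, there are uniformly bounded lattice homomorphisms $\sigma_n:X\to X$ with
$$\sigma_n\delta_x=t_n^{-1}\delta_x+z^*(x)w_n\qquad(x\in F).$$
The homomorphisms $\sigma_n$ and $t_n^{-1}I$ agree on $\delta(\ker z^*)$, hence on $X_{\ker z^*}$. Therefore $\sigma_ng_n=w_n$.

The maps $f\mapsto f(z^*)w_n$ are also uniformly bounded lattice homomorphisms. So the set
$$\{f\in X:\ \|\sigma_nf-f(z^*)w_n\|\to0\}$$
is a closed sublattice. It contains every $\delta_x$, so it equals $X$. Consequently
$$\|\sigma_n(h\wedge g_n)\|=\|\sigma_nh\wedge w_n\|\longrightarrow\min\{h(z^*),1\}.$$
The left side tends to $0$ by hypothesis. ∎

**Lemma 3.2.** *Let $\rho$ be a lattice seminorm on $X$. Suppose that for every $v\in X_+$ there are a regular sublattice $X_0\ni v$ and elements $g_{k,n}\in (X_0)_+$, $k,n\in\mathbb N$, such that:*

- *$\rho(g_{k,n})\le4^{-n}$;*
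- *if $h\in (X_0)_+$ and $\lim_n\|h\wedge g_{k,n}\|=0$ for every $k$, then $h=0$.*

*Then $\rho$ is singular.*

*Proof.* Given $v$ and $\varepsilon$, choose $m$ with $\sum_k\sum_{n\ge m+k}n4^{-n}<\varepsilon$. Enumerate the elements $ng_{k,n}$ with $n\ge m+k$ as $a_1,a_2,\dots$. Put $v_0=0$ and $v_N=v\wedge(a_1+\dots+a_N)$. Then $0\le v_N-v_{N-1}\le a_N$, so $\sum\rho(v_N-v_{N-1})<\varepsilon$.

Let $h\in X_0$ satisfy $0\le h\le v-v_N$ for all $N$. For $n\ge m+k$ we have $h\le(v-ng_{k,n})^+$, so $h$ is disjoint from $(g_{k,n}-v/n)^+$. Hence $h\wedge g_{k,n}\le v/n$, and the hypothesis gives $h=0$. Thus $v_N\uparrow v$ in $X_0$, and by regularity also in $X$. ∎

Theorem A is the case $\rho(f)=\|S|f|\|$ of the next result.

**Theorem 3.3.** *Let $X$ be a function lattice and let $\rho$ be a continuous lattice seminorm on $X$ that is not singular. There are a hyperplane $H\subset F$ and $c>0$ such that $\rho\ge c\|\cdot\|$ on $X_H\cup\delta(F)$.*

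*Proof.* Suppose that no hyperplane $H$ admits such an estimate on $X_H$. For every nonzero $x^*\in F^*$, choose $g_n^{x^*}\ge0$ in $X_{\ker x^*}$ with
$$\|g_n^{x^*}\|\ge n,\qquad\rho(g_n^{x^*})\le4^{-n}.$$
This sequence lies in $X_{A(x^*)}$ for some separable subspace $A(x^*)\subset\ker x^*$.

Start with a nonzero separable subspace $F_1$. Given $F_j$, choose a countable set $D_j\subset B_{F^*}\setminus\{0\}$ whose restrictions to $F_j$ are weak\* dense in $B_{F_j^*}$. Let $F_{j+1}$ be the closed span of $F_j$ and all $A(x^*)$ with $x^*\in D_j$. Put $D=\bigcup D_j$ and $F_0=\overline{\bigcup F_j}$.

Let $h\in X_+$ satisfy $\|h\wedge g_n^{x^*}\|\to0$ for every $x^*\in D$. If $x^*\in D$ and $z^*\in x^*+F_0^\perp$, then $A(x^*)\subset\ker z^*$. By Lemma 3.1, $h$ therefore vanishes on $D+F_0^\perp$.

Now take $y^*\in B_{F^*}$. Some net $(x^*_\alpha)$ in $D$ converges to $y^*$ pointwise on $F_0$. Pass to a subnet that converges weak\* to some $w^*\in B_{F^*}$. Then $y^*-w^*\in F_0^\perp$. The bounded net $x_\alpha^*+y^*-w^*$ lies in $D+F_0^\perp$ and converges weak\* to $y^*$, so $h(y^*)=0$. Hence $h=0$. By Lemma 3.2 with $X_0=X$, the seminorm $\rho$ is singular, a contradiction. So the estimate holds on $X_H$ for some hyperplane $H$.

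Next, $\rho(\delta_x)>0$ for every $x\ne0$. Otherwise Lemma 3.2 would apply with $X_0=X$ and $g_{k,n}=n|\delta_x|$, because an element disjoint from $\delta_x$ vanishes on a norm dense subset of $F^*$.

Finally, suppose that $\|x_n\|=1$ and $\rho(\delta_{x_n})\to0$. Fix $e\notin H$ and write $x_n=y_n+t_ne$ with $y_n\in H$. Pass to a subsequence along which $t_n$ converges. Then $(\delta_{y_n})$ is $\rho$-Cauchy, so $(y_n)$ is norm Cauchy. Hence $x_n\to x$ with $\|x\|=1$ and $\rho(\delta_x)=0$, a contradiction. So the estimate also holds on $\delta(F)$, after decreasing $c$. ∎

## 4. Subspaces generate regular sublattices

In this section $\mathcal C$ is a convexity class and $X=\mathrm{FBL}^{\mathcal C}[E]$. For a nonempty bounded set $A\subset E$, put $h_A(x^*)=\sup_{x\in A}|x^*(x)|$. Let $P\subset\mathrm{FVL}[E]$ consist of the functions $h_A$ with $A$ finite. These are the support functions of symmetric polytopes. The set $P$ is closed under nonnegative multiples and finite suprema. It is also closed under sums, since $|a|+|b|=|a+b|\vee|a-b|$.

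**Lemma 4.1.** *For $f\in\mathrm{FVL}[E]$ we have $\|f\|=\inf\{\|r\|:r\in P,\ |f|\le r\}$.*

*Proof.* The right side defines a lattice norm $\nu\ge\|\cdot\|$ with $\nu(\delta_x)=\|x\|$. The norm of $X$ satisfies the defining inequalities (1), being a supremum of seminorms that satisfy them. If $|f_j|\le r_j\in P$, then
$$\bigvee_i\sum_ja_{ij}|f_j|\le\bigvee_i\sum_ja_{ij}r_j\in P,$$
and the right side has norm at most $\max\|r_j\|$. So $\nu$ satisfies (1), and the completion of $(\mathrm{FVL}[E],\nu)$ belongs to $\mathcal C$. Taking $R=\delta$ in the definition of the norm gives $\nu\le\|\cdot\|$. ∎

**Lemma 4.2.** *Let $K\subset E$ be nonempty, compact and absolutely convex, and let $F\subset E$ be a subspace. For $y^*\in E^*$,*
$$h_{K\cap F}(y^*)=\inf\{h_K(x^*):x^*|_F=y^*|_F\}.$$

*Proof.* The inequality $\le$ is clear, as is the case $y^*|_F=0$. Suppose $y^*|_F\ne0$ and $h_{K\cap F}(y^*)<1$. The closed affine set $L=\{x\in F:y^*(x)=1\}$ misses $K$. So some $x^*$ satisfies $h_K(x^*)<\inf_Lx^*$. Being bounded below on $L$, the functional $x^*$ is constant there, and we normalize this positive constant to be $1$. Then $h_K(x^*)<1$, and $x^*|_F=y^*|_F$ because $L$ spans $F$. Homogeneity finishes the proof. ∎

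**Lemma 4.3.** *For every $g\in X$ there are a compact absolutely convex set $K\subset E$, an element $k\in X_+$, and elements $V_N\in\mathrm{FVL}[E]$ with $V_0=0$, such that:*

*(a) $k(x^*)=h_K(x^*)$ for all $x^*$, $|\delta_x|\le k$ for $x\in K$, and $|g-V_N|\le2^{-N}k$ for $N\ge0$;*

*(b) the function $g$ is continuous for the seminorm $h_K$ on $E^*$;*

*(c) for every subspace $F\subset E$ there is $\ell_F\in X_F$ with $0\le\ell_F\le k$ and $\ell_F(x^*)=h_{K\cap F}(x^*)$ for all $x^*$.*

*Proof.* Write $g=\sum_{n\ge1}f_n$ with $f_n\in\mathrm{FVL}[E]$ and $\sum2^n\|f_n\|<\infty$. Lemma 4.1 gives symmetric polytopes $K_n$ with $|f_n|\le h_{K_n}$ and $\sum2^n\|h_{K_n}\|<\infty$. By adjoining small multiples of the vectors occurring in $f_n$, we may assume that $f_n$ belongs to the sublattice generated by $\delta(K_n)$. Put
$$K=\Big\{\sum_n2^nx_n:x_n\in K_n\Big\},\qquad k=\sum_n2^nh_{K_n},\qquad V_N=\sum_{n\le N}f_n.$$
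Since $\|x\|\le\|h_{K_n}\|$ on $K_n$, the series defining $K$ converge uniformly, and $K$ is compact. Part (a) follows directly.

For (b), note that $V_N$ is $h_K$-continuous and
$$|g(x^*+y^*)-g(x^*)|\le|V_N(x^*+y^*)-V_N(x^*)|+2^{-N}\big(2h_K(x^*)+h_K(y^*)\big).$$

For (c), it suffices to show that the increasing net $(h_A)$, indexed by the nonempty finite sets $A\subset K\cap F$, is norm Cauchy. Its limit is then $\ell_F$. Fix $N$ and $\eta>0$, and put
$$K'=\sum_{n\le N}2^nK_n,\qquad k_N=\sum_{n>N}2^nh_{K_n}.$$
Write each $a\in K\cap F$ as $a'+a''$ with $a'\in K'$ and $|\delta_{a''}|\le k_N$. The set $K'$ is the unit ball of a finite-dimensional normed space. So there is a finite set $A_0\subset K\cap F$ such that every $a\in K\cap F$ satisfies $a'-b'\in\eta K'$ for some $b\in A_0$. Then $|\delta_a-\delta_b|\le\eta k+2k_N$. Hence
$$0\le h_A-h_{A_0}\le\eta k+2k_N\qquad(A\supset A_0).$$
The norm of the right side can be made arbitrarily small. ∎

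**Theorem 4.4.** *$X$ is a function lattice, and $X_F$ is a regular sublattice for every subspace $F\subset E$.*

*Proof.* Let $g\in X$ vanish at every point, and apply Lemma 4.3. Then $|V_N|\le2^{-N}h_K$ pointwise. Choose a finite-dimensional $G$ with $V_N\in X_G$. Lemma 4.2 gives $|V_N|\le2^{-N}\ell_G$ pointwise. Since the order of $X_G$ is pointwise, this inequality holds in $X$. Hence $|g|\le2^{1-N}k$ for every $N$, and $g=0$.

For regularity, let $\mathcal A\subset(X_F)_+$ be nonempty, with a lower bound $g>0$ in $X$. We must find a nonzero positive lower bound in $X_F$. Choose $x_0^*$ with $g(x_0^*)=2$. Members of $\mathcal A$ do not vanish at $x_0^*$, so there is $e\in F$ with $x_0^*(e)=1$.

Apply Lemma 4.3 to $g$. There is $t>0$ such that $g(x_0^*+x^*)\ge1$ whenever $h_K(x^*)<t$. By Lemma 4.2,
$$\ell_F(y^*)<t\quad\Longrightarrow\quad f(x_0^*+y^*)\ge1\ \text{ for all }f\in\mathcal A. \tag{2}$$
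The operator $Qx=x-x_0^*(x)e$ maps $F$ into $F$. Therefore
$$h=(\delta_e-t^{-1}\overline Q\ell_F)^+\in X_F,\qquad h(x_0^*)=1.$$
Suppose $h(x^*)>0$. Then $s=x^*(e)>0$ and $\ell_F(x^*/s-x_0^*)<t$. By (2), $f(x^*)\ge s\ge h(x^*)$ for all $f\in\mathcal A$. Thus $h$ is the required lower bound. ∎

## 5. Proof of Theorem B

**Proposition 5.1.** *Let $\mathcal C$ be a convexity class and let $\rho$ be a lattice seminorm on $X=\mathrm{FBL}^{\mathcal C}[F]$ that is not singular. There is $u>0$ such that $0\le f_n\le u$ and $\rho(f_n)\to0$ imply $\|f_n\|\to0$.*

*Proof.* For $w\in X_+$, put
$$q(w)=\inf_{\eta>0}\ \sup\{\|f\|:0\le f\le w,\ \rho(f)\le\eta\}.$$
We need $u>0$ with $q(u)=0$. Replacing $f$ by $f\wedge w'$ shows that $q(w)\le q(w')+\|w-w'\|$. For every $w\in X_+$ and $n$, choose $g_n^w\in[0,w]$ with
$$\rho(g_n^w)\le4^{-n},\qquad \|g_n^w\|\ge q(w)/2.$$

Fix $v\in X_+$ for which the hypothesis of Lemma 3.2 fails. Choose a separable subspace $F_1$ with $v\in X_{F_1}$. Given $F_j$, choose a countable dense set $W_j\subset(X_{F_j})_+$. Then choose a separable $F_{j+1}\supset F_j$ such that $X_{F_{j+1}}$ contains all $g_n^w$ with $w\in W_j$. Put $F_0=\overline{\bigcup F_j}$ and $W=\bigcup W_j$.

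The countable set $W$ is dense in $(X_{F_0})_+$, and $X_{F_0}$ is regular by Theorem 4.4. By the choice of $v$, there is $0<u\in X_{F_0}$ such that $\|u\wedge g_n^w\|\to0$ for every $w\in W$. Since
$$g_n^w\le u\wedge g_n^w+|w-u|,$$
we get $q(w)\le2\|w-u\|$. Hence $q(u)\le3\|w-u\|$ for every $w\in W$, and $q(u)=0$. ∎

*Proof of Theorem B.* The implication (1)⇒(2) is trivial.

(2)⇒(3). The quotient map $Y\to Y/B$ is order continuous, being a surjective lattice homomorphism whose kernel is a band. So the composition $S_B:X\to Y/B$ is $\sigma$-order continuous. If $S_B\ne0$, it is not singular. Apply Proposition 5.1 to $\rho(f)=\|S_Bf\|$. Since $|f-f'|\le u$ for $f,f'\in[0,u]$, the map $S_B$ is injective on $[0,u]$ with uniformly continuous inverse.

(3)⇒(1). Suppose that $f\ge f_\alpha\downarrow0$ and $0<y\le Sf_\alpha$ for all $\alpha$. Choose $\varepsilon>0$ with $y'=(y-\varepsilon Sf)^+>0$, and let $B$ be the band of elements disjoint from $y'$. Since $y'\le Sf$, we have $S_Bf\ne0$. So $S_B$ is injective on some $[0,u]$ with $u>0$.

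The elements $g_\alpha=(\varepsilon f-f_\alpha)^+$ increase to $\varepsilon f$, and
$$Sg_\alpha\le(\varepsilon Sf-y)^+\in B.$$
Injectivity gives $u\wedge g_\alpha=0$ for all $\alpha$, so $u\wedge f=0$. Then $Su$ is disjoint from $Sf$, and hence from $y'$. Thus $S_Bu=0$, a contradiction. ∎

## 6. Proof of Theorem C

The next lemma recovers the missing dimension for induced maps.

**Lemma 6.1.** *Let $\dim F=\infty$ and $H=\ker x_0^*$ with $\|x_0^*\|=1$. For every finite-dimensional $G\subset F$ there are operators $U,V$ on $F$ such that $U(G)\subset H$, $VU=I$ on $G$, $\|V\|\le7$, and $Ux=x+x_0^*(x)d$ for some $d$ with $\|d\|\le3$.*

*Proof.* Choose $e$ with $x_0^*(e)=1$ and $\|e\|\le2$, and put $Qx=x-x_0^*(x)e$. By Riesz's lemma and Hahn–Banach, there are $z\in H$ and $z^*\in F^*$ with $\|z\|=z^*(z)=1$, $\|z^*\|\le2$ and $z^*|_{QG}=0$. Put $d=z-e$ and $Vy=y-z^*(y)d$. For $x\in G$ we have $Ux=Qx+x_0^*(x)z\in H$ and $z^*(Ux)=x_0^*(x)$. Hence $VUx=x$. ∎

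*Proof of Theorem C(a).* Suppose that $\overline T$ is not singular. Theorem 3.3 gives $c>0$ and $H=\ker x_0^*$, with $\|x_0^*\|=1$, such that $\|\overline Tf\|\ge c\|f\|$ on $X_H$ and $\|Tx\|\ge c\|x\|$ on $F$. In particular, $T^*(B_{E^*})\supset cB_{F^*}$.

If $\dim F<\infty$, then $\|\overline Tf\|\ge\|f\circ T^*\|_\infty\ge c\|f\|_\infty$. This suffices, by §2.

If $\dim F=\infty$, let $f\in\mathrm{FVL}[F]$. Apply Lemma 6.1 to the span of the vectors occurring in $f$. Choose $y_0^*\in E^*$ with $T^*y_0^*=x_0^*$ and $\|y_0^*\|\le1/c$. The operator $Wy=y+y_0^*(y)Td$ on $E$ satisfies $WT=TU$. Since $f=\overline V\,\overline Uf$ and $\overline Uf\in X_H$,
$$\|f\|\le7\|\overline Uf\|\le\frac7c\|\overline T\,\overline Uf\|=\frac7c\|\overline W\,\overline Tf\|\le\frac7c\Big(1+\frac{3\|T\|}c\Big)\|\overline Tf\|.$$
The constant does not depend on $f$, so $\overline T$ is an embedding. ∎

*Proof of Theorem C(b).* The implication (1)⇒(2) is trivial, and (2)⇒(3) follows from (a).

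Assume (3). Then $T(F)$ is closed, and $\overline T$ is a lattice isomorphism onto $Z_{T(F)}$. This sublattice is regular by Theorem 4.4, which proves (1).

To deduce (4), suppose $|\delta_{Ta}|\le g$ for all $a\in A$, and apply Lemma 4.3 to $g$. Since $g\le h_K$ pointwise, Hahn–Banach separation gives $TA\subset K\cap T(F)$. So $|\delta_{Ta}|\le\ell_{T(F)}=\overline Tw$ for some $w\in X$. Therefore $|\delta_a|\le w$ for all $a\in A$.

Finally, assume (4). Then $T$ is an embedding, since a sequence with $\|x_n\|=n$ and $\|Tx_n\|\le2^{-n}$ would violate (4). Suppose there are $f_n\in\mathrm{FVL}[F]$ with $\|f_n\|\ge n$ and $\|\overline Tf_n\|\le2^{-n}$. Apply Lemma 4.3 to $g=\sum|\overline Tf_n|$ and put $A=T^{-1}(K)$. By (4), there is $w\in X$ with $|\delta_a|\le w$ for all $a\in A$. Lemma 4.2 gives
$$|f_n(T^*x^*)|\le h_{K\cap T(F)}(x^*)=h_A(T^*x^*)\le w(T^*x^*)\qquad(x^*\in E^*).$$
Since $T^*$ is onto, $|f_n|\le w$ for all $n$, a contradiction. So (3) holds. ∎

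Theorem A and Lemma 6.1 also extend the obstruction in [PT, Theorem 5.1] from the formal identity to all homomorphisms.

**Corollary 6.2.** *If there is a nonzero $\sigma$-order continuous lattice homomorphism $S$ from $X=\mathrm{FBL}^{(p)}[F]$ into some $q$-convex Banach lattice, then $X$ is $q$-convex.*

*Proof.* If $\dim F<\infty$, then $X$ is lattice isomorphic to an AM-space by §2. Otherwise take $H$ and $c$ from Theorem A. For finite-dimensional $G\subset F$ and $U$ as in Lemma 6.1,
$$(c/7)\|f\|\le\|S\overline Uf\|\le4\|S\|\|f\|\qquad(f\in X_G).$$
So the sublattices $X_G$ are $q$-convex with a common constant. They form a directed family with dense union. ∎

For infinite-dimensional $F$, the lattice $\mathrm{FBL}^{(p)}[F]$ is not $q$-convex when $q>\max\{2,p\}$ [OTTT, Proposition 9.30]. In that range, zero is therefore the only $\sigma$-order continuous lattice homomorphism from it into any $q$-convex Banach lattice.

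## 7. Homomorphisms that are not induced

### Sharpness of Theorems A and B

Let $X=\mathrm{FBL}^{(p)}[F]$ with $\dim F\ge2$. Choose nonzero $e_1,e_2\in F$ and $e^*\in F^*$ with $e^*(e_1)=1$ and $e^*(e_2)=0$. Put $a=\delta_{e_1}$ and $b=\delta_{e_2}$. Continuous positively homogeneous functions of $(a,b)$ belong to $X$.

For $w\in X$, let $\sigma_w$ be the lattice endomorphism with $\sigma_w\delta_x=\delta_x+e^*(x)(w-a)$. In the coordinates $s=x^*(e_1)$ and $z=x^*|_{\ker e^*}$, it is given by
$$(\sigma_wf)(s,z)=f(w(s,z),z).$$

**Example 7.1 (injective and order continuous, but not an embedding).** Let $w=\operatorname{sgn}(a)\sqrt{|ab|}$. The range of $(s,z)\mapsto(w(s,z),z)$ contains the dense set $\{b\ne0\}$, so $\sigma_w$ is injective. The elements $f_n=(|a|-n|b|)^+$ satisfy $f_n(e^*)=1$ and $0\le\sigma_wf_n\le|a|/(4n)$. So $\sigma_w$ is not an embedding.

Put $w_n=\operatorname{sgn}(a)\min\{a^2/|b|,\,n|a|\}$, interpreted as $na$ where $b=0$. For $g>0$ in $X$, we have $\sigma_w\sigma_{w_n}g=g$ on the set $\{|a|<n^2|b|\}$. Hence
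$$\sigma_w\big(\sigma_{w_n}g\wedge(n|b|-|a|)^+\big)=g\wedge\big(n|b|-\sqrt{|ab|}\big)^+.$$
The right side lies in $[0,g]$ and is nonzero for large $n$. So the range of $\sigma_w$ is order dense, hence regular. Thus $\sigma_w$ is order continuous.

**Example 7.2 (an embedding that is not order continuous).** Let $w=\operatorname{sgn}(a)(|a|-|b|)^+$. Then $\sigma_{a\pm|b|}\sigma_wf=f$ on $\{\pm a\ge0\}$. Hence
$$|f|\le|\sigma_{a+|b|}\sigma_wf|+|\sigma_{a-|b|}\sigma_wf|,$$
and $\sigma_w$ is an embedding. However, $(|b|-n|a|)^+\downarrow0$, while every term of the image sequence dominates $(|b|-|a|)^+>0$.

### Proof of Theorem D

The next proposition splits a short exact sequence of Banach spaces nonlinearly, in the spirit of the Lipschitz splittings of [GK].

**Proposition 7.3.** *Let $F\subset E$ be a subspace such that $\delta:F\to\mathrm{FBL}^{\mathcal C}[F]$ extends to a bounded operator $R:E\to\mathrm{FBL}^{\mathcal C}[F]$. Put $G=F\oplus E/F$. Then $\mathrm{FBL}^{\mathcal C}[E]$ and $\mathrm{FBL}^{\mathcal C}[G]$ are lattice isomorphic.*

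*Proof.* Let $\iota:F\to E$ and $j:F\to G$ be the inclusions, and let $\pi:E\to E/F$ be the quotient map. Define
$$A:E\to\mathrm{FBL}^{\mathcal C}[G],\qquad Ax=\overline jRx+\delta_{(0,\pi x)},$$
$$B:G\to\mathrm{FBL}^{\mathcal C}[E],\qquad B(y,\pi x)=\delta_{\iota y}+\delta_x-\overline\iota Rx.$$
The operator $B$ is well defined and bounded, because $x\mapsto\delta_x-\overline\iota Rx$ is bounded and vanishes on $F$.

For $y\in F$ we have $A\iota y=\delta_{jy}$ and $Bjy=\delta_{\iota y}$. Lattice homomorphisms are determined by their values on the generators, so $\widehat A\,\overline\iota=\overline j$ and $\widehat B\,\overline j=\overline\iota$. Therefore
$$\widehat BAx=\overline\iota Rx+\delta_x-\overline\iota Rx=\delta_x,$$
$$\widehat AB(y,\pi x)=\delta_{(y,0)}+Ax-\overline jRx=\delta_{(y,\pi x)}.$$
So $\widehat A$ and $\widehat B$ are mutually inverse lattice homomorphisms. ∎

*Proof of Theorem D.* Let $J$ be the James space. Let $E$ be the separable Banach space underlying $\mathrm{FBL}[J]$, and regard $J$ as a subspace of $E$ in the canonical way. Put $G=J\oplus E/J$.

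For every class $\mathcal C$, the universal property of $\mathrm{FBL}[J]$ extends $\delta:J\to\mathrm{FBL}^{\mathcal C}[J]$ to a bounded operator on $E$. By Proposition 7.3, $\mathrm{FBL}^{\mathcal C}[E]$ and $\mathrm{FBL}^{\mathcal C}[G]$ are lattice isomorphic.

A complemented subspace of a Banach lattice is reflexive if it contains no copy of $c_0$ or $\ell_1$ [LT, Theorem 1.c.7]. The space $J$ is not reflexive, and it contains neither space because its bidual is separable. So the Banach lattice $E$ has no complemented subspace isomorphic to $J$. Since $G$ has one, $E$ and $G$ are not isomorphic. ∎
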